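\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{A short proof of well-posedness and trend to equilibrium for the confined Vlasov-Poisson-Fokker-Planck system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Toshpulatov's stability theorem for the three-dimensional Vlasov-Poisson-Fokker-Planck system with a confining potential, under the same assumptions on the potential and on the data. Small perturbations of the equilibrium generate unique global mild solutions, which decay at the rate of the linearized system. No modified Lyapunov functional is constructed. The basic energy inequality, applied to the derivative along the Galilean vector field, yields regularization, decay and propagation of regularity for the linearized flow, and one contraction completes the proof. One assertion of the original theorem, on the behavior at $t=0$, is false for the Sobolev space as defined there. We give a counterexample, characterize the data for which the assertion holds, and prove it for all small data in the corresponding interpolation space.
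\end{abstract}

\tableofcontents

\section{Introduction}

We consider the Vlasov-Poisson-Fokker-Planck system
\begin{equation}\label{VPFP}
\begin{cases}
\partial_t f+v\cdot\nabla_x f-\nabla_x(V+\phi)\cdot\nabla_v f=\nu\,\mathrm{div}_v(vf)+\sigma\Delta_v f,\qquad x,v\in\R^d,\ t>0,\\
-\Delta_x\phi=\int_{\R^d}f\,dv,\qquad f_{|t=0}=f_0,
\end{cases}
\end{equation}
with $d\ge3$. Here $f$ is the probability density of a cloud of charged particles, which repel each other through the potential $\phi$ and are held together by a given potential $V$. The friction $\nu>0$ and the diffusion $\sigma>0$ are arbitrary, and we put $\beta=\nu/\sigma$. Poisson equations are always solved by convolution with the Newton kernel $\Gamma$.

The flow conserves mass and dissipates the free energy. If $V$ is locally bounded and $e^{-\beta V}$ is integrable, there is exactly one steady state of the form
\[
f_\infty=\rho_\infty(x)M(v),\qquad
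\rho_\infty=\frac{e^{-\beta(V+\phi_\infty)}}{\int e^{-\beta(V+\phi_\infty)}dx},\qquad
\phi_\infty=\Gamma*\rho_\infty\ge0,\qquad
M=\frac{e^{-\beta|v|^2/2}}{(2\pi/\beta)^{d/2}},
\]
see \cite[Section 2]{Dol91}. The question is whether solutions starting near $f_\infty$ exist globally and return to it at a computable rate. The dissipation acts on $v$ only, so both the decay and the regularity in $x$ needed to bound the force have to be recovered from the transport.

For $V=0$, global existence goes back to Degond \cite{Deg} in dimensions one and two and to Bouchut \cite{Bou} in dimension three. With confinement, convergence without a rate was shown in \cite{BD,Dol99}. H\'erau and Thomann \cite{HT} obtained an exponential rate for weak coupling and potentials with bounded Hessian. Addala, Dolbeault, Li and Tayeb \cite{ADLT} treated the linearized system with arbitrary coupling. Toshpulatov \cite{T} then treated the nonlinear system with arbitrary coupling and $|\nabla^2V|\le c(1+|\nabla V|)$. That proof builds two matrix-weighted Lyapunov functionals in the manner of \cite{Her,Vil}, one for long and one for short times, and concludes by nested fixed point arguments and a singular Gr\"onwall lemma. Gervais and Herda \cite{GH} allow rougher data and much more general interactions. They combine commutator functionals with the $L^2$ method of \cite{DMS}, applied to the solution and to its $x$-gradient. Their theorem assumes $|\nabla^2V|\le\varepsilon|\nabla V|+C_\varepsilon$ for every $\varepsilon>0$.

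This paper gives a simpler proof of the main theorem of \cite{T}, together with a necessary correction at $t=0$ (Remark \ref{rem}). The idea is the following. Let $h$ solve the linearized system and let $E$ be its electric field. For each $s$, the vector
\begin{equation}\label{boost}
\nabla_vh+(t-s)(\nabla_xh+E)
\end{equation}
solves a kinetic Fokker-Planck equation with a harmless source, and at $t=s$ it equals $\nabla_vh$. The ordinary energy inequality therefore bounds it essentially by the dissipation at time $s$. Integrating this bound in $s$ controls the full gradient by the dissipated energy, which gives both regularization and exponential decay. Taking $s=0$ propagates regularity in $v$. There are no cross terms to differentiate and no parameters to tune.

Several ingredients are borrowed. The vector field $\nabla_v+t\nabla_x$ is classical for free transport and is used with collisions in \cite{CLN}. For the Kolmogorov operator, the associated gradient bound and reverse Poincar\'e inequality can be found in \cite{BGM}. The quadratic form which results from integrating in $s$ has the shape of H\'erau's functional \cite{Her}. The energy \eqref{energy} comes from \cite{ADLT}, the use of $\nabla_xh+E$ and $\partial_tE$ from \cite{T}, and Lemma \ref{lem:poinc}(i) from \cite[Lemma A.24]{Vil}. Interpolated smoothing estimates were applied to this problem in \cite{HT}, and time-weighted contraction arguments go back to \cite{FK}. We prove all of these ingredients in the form in which we need them. Apart from textbook analysis, we quote only the existence of $f_\infty$ and the maximal accretivity of the kinetic Fokker-Planck operator \cite{HN}. Both are also quoted in \cite{T}.

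Section 2 contains the assumptions and the statements. Section 3 collects elementary facts on the steady state and the Poisson equation. The linearized system is treated in Section 4 and the nonlinear system in Section 5.

\section{Setting and main results}

\begin{assumption}\label{ass}\leavevmode
\begin{itemize}
\item[(A1)] $V\in C^\infty(\R^d)$ is bounded from below and $e^{-\beta V}\in L^1(\R^d)$.
\item[(A2)] $|\nabla^2V|\le c\,w$ for some $c>0$, where $w:=(1+|\nabla V|^2)^{1/2}$.
\item[(A3)] There is $\kappa>0$ such that $\inf_{a\in\R}\int(g-a)^2e^{-\beta V}dx\le\kappa\int|\nabla g|^2e^{-\beta V}dx$ whenever $g,\nabla g\in L^2(e^{-\beta V}dx)$.
\end{itemize}
\end{assumption}

These are the hypotheses of \cite{T}, without an integrability condition on $|\nabla V|e^{-\beta V}$ which we do not need.

Function spaces written without a domain are spaces on $\R^{2d}$ with the measure $f_\infty dxdv$. The norm and scalar product of $L^2$ are $\|\cdot\|$ and $\la\cdot,\cdot\ra$, and $L^2_0=\{g\in L^2:\la g,1\ra=0\}$. The Hilbert spaces $H^1_v$, $B^1_x$ and $H^1$ consist of the $g\in L^2$ for which $\nabla_vg$, $\nabla_xg$ and $\nabla_{x,v}g$, respectively, belong to $L^2$.

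Fractional regularity in $x$ can be measured in two ways. The norm of \cite{T} is
\[
\|g\|_{H^\alpha_x}=\|(1-\Delta_x)^{\alpha/2}(gf_\infty^{1/2})\|_{L^2(\R^{2d})}.
\]
The papers \cite{HT,GH} use the interpolation space $B^\alpha_x=[L^2,B^1_x]_\alpha$. It is the domain of $\Lambda^\alpha$, where $\Lambda=(1+\nabla_x^*\nabla_x)^{1/2}$. We set
\[
Z=H^\alpha_x\cap H^1_v,\qquad B=B^\alpha_x\cap H^1_v,\qquad\theta=3\alpha/2,
\]
and give each intersection the sum of the two norms. Lemma \ref{lem:poinc} shows that $w^{-1}Z\subset B\subset Z$. In particular $B=Z$ if $\nabla V$ is bounded. Finally, $\mathscr L^6_\alpha(\R^3)=(1-\Delta)^{-\alpha/2}L^6(\R^3)$.

For $h\in L^2$ let
\[
n_h=\int hf_\infty dv,\qquad j_h=\int vhf_\infty dv,\qquad\psi_h=\Gamma*n_h,\qquad E_h=\nabla_x\psi_h.
\]
The substitution $f=f_\infty(1+h)$ turns \eqref{VPFP} into $\partial_th+Kh=R(h,h)$, where\footnote{In \cite{T} the last term of $K$ has the coefficient $1$ in place of $\beta$. Our proof covers any positive coefficient: after multiplying $h$ by a constant, it only changes the number $q$ in \eqref{normal}.}
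\begin{align*}
Kh&=v\cdot\nabla_xh-\nabla_x(V+\phi_\infty)\cdot\nabla_vh-\sigma\Delta_vh+\nu v\cdot\nabla_vh+\beta v\cdot E_h,\\
R(g,h)&=E_g\cdot(\nabla_vh-\beta vh).
\end{align*}

\begin{theorem}[\textbf{The linearized system}]\label{th:lin}
Let $d\ge3$ and assume (A1) and (A2).
\begin{itemize}
\item[(i)] $-K$ generates a $C_0$ semigroup $S(t)$ on $L^2$ which preserves $L^2_0$.
\item[(ii)] $t\|\nabla_vS(t)h_0\|^2+t^3\|\nabla_xS(t)h_0\|^2\le C\|h_0\|^2$ for $0<t\le1$ and $h_0\in L^2$.
\item[(iii)] If (A3) holds too, there are explicitly computable $\lambda,C_\lambda>0$ such that
\begin{equation}\label{decay}
\|S(t)h_0\|\le C_\lambda e^{-\lambda t}\|h_0\|,\qquad t\ge0,\quad h_0\in L^2_0.
\end{equation}
\end{itemize}
\end{theorem}

Now let $d=3$ and $\alpha\in(\frac12,\frac23)$, so that $\frac34<\theta<1$. A \emph{mild solution} on $[0,\tau)$ is a function $h\in C([0,\tau);L^2)\cap C((0,\tau);Z)$ such that $\|w^{-1}h(t)\|_Z+t^\theta\|h(t)\|_Z$ stays bounded as $t\to0$ and
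\begin{equation}\label{mild}
h(t)=S(t)h_0+Q(h,h)(t),\qquad Q(g,h)(t):=\int_0^tS(t-s)R(g(s),h(s))\,ds.
\end{equation}
This class contains every solution of \eqref{mild} in $C([0,\tau);Z)$, which is the class used in \cite{T}. We write $t\wedge1=\min\{t,1\}$ and
\[
A(h_0)=\sup_{0<t\le1}\|S(t)h_0\|_Z\in[0,\infty].
\]

\begin{theorem}[\textbf{Local well-posedness}]\label{th:loc}
Let $d=3$, $\alpha\in(\frac12,\frac23)$, and assume (A1) and (A2). For every $h_0\in Z$ there is a mild solution on an interval whose length depends only on an upper bound for $\|h_0\|_Z$. Two mild solutions with the same datum agree as long as both exist.
\end{theorem}

\begin{theorem}[\textbf{Global well-posedness}]\label{th:main}
Let $d=3$, $\alpha\in(\frac12,\frac23)$, and assume (A1), (A2) and (A3). Let $\lambda>0$ be any rate for which \eqref{decay} holds. There are explicitly computable $\delta,C>0$ such that the following holds for all $h_0\in Z\cap L^2_0$ with $\|h_0\|_Z\le\delta$.
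\begin{itemize}
\item[(i)] There is a unique global mild solution $h$. Its field $E_h$ belongs to $C([0,\infty);\mathscr L^6_\alpha(\R^3))$, and for all $t\ge0$
\[
\|h(t)\|+\|w^{-1}h(t)\|_Z+(t\wedge1)^\theta\|h(t)\|_Z+\|E_h(t)\|_{\mathscr L^6_\alpha(\R^3)}\le Ce^{-\lambda t}\|h_0\|_Z.
\]
\item[(ii)] If $h_0\in B$, then $h\in C([0,\infty);B)$ and $\|h(t)\|_B\le Ce^{-\lambda t}\|h_0\|_B$ for all $t\ge0$.
\item[(iii)] $h\in C([0,\infty);Z)$ if and only if $S(\cdot)h_0\in C([0,1];Z)$. In all cases
\[
C^{-1}A(h_0)\le\sup_{t>0}e^{\lambda t}\|h(t)\|_Z\le CA(h_0).
\]
\end{itemize}
\end{theorem}

The factor $(t\wedge1)^\theta$ in (i) cannot be omitted:

\begin{proposition}[\textbf{An initial layer}]\label{prop:layer}
In the setting of Theorem \ref{th:main}, suppose that $|\nabla V(x)|\to\infty$ as $|x|\to\infty$. Then every ball around $0$ in $Z\cap L^2_0$ contains a sequence $h_k\ge-1$ with $A(h_k)\to\infty$, and an element $h_0$ with $A(h_0)=\infty$.
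\end{proposition}

\begin{remark}\label{rem}\leavevmode
\begin{enumerate}
\item For small $h_0\in Z\cap L^2_0$, \cite[Theorem 2.5]{T} asserts that there is a unique solution $h\in C([0,\infty);Z)$, that $E_h\in C([0,\infty);\mathscr L^6_\alpha(\R^3))$, and that both norms are at most $Ce^{-\lambda_1t}$ for $\lambda_1<\lambda$, with $C$ independent of $h_0$. If the fractional space is understood as in \cite{HT,GH}, so that $Z$ becomes $B$, this whole statement follows from (i) and (ii), even with $\lambda_1=\lambda$.
\item With the definition of $H^\alpha_x$ printed in \cite{T}, part (i) gives all these assertions for the same data, with one exception. Continuity and the uniform bound of $h$ in $Z$ are obtained on $[t_0,\infty)$ for each $t_0>0$, and not on $[0,\infty)$. By (iii) and Proposition \ref{prop:layer} they are false on $[0,\infty)$, already for a harmonic potential, and (iii) recovers them whenever they are true. The proof in \cite{T} relies on its Lemma 5.1(iv), the boundedness of $S(t)$ on $H^1_v$ uniformly near $t=0$, which is contradicted by \eqref{layer} below.
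\item The weight $m=w^{-1}$ in Sections 4 and 5 serves only to reach the data in $Z\setminus B$. It can be ignored on a first reading.
\end{enumerate}
\end{remark}

\section{Preliminaries}

We pass to the variables $(\nu t,\nu\sqrt\beta\,x,\sqrt\beta\,v)$ and multiply all potentials by $\beta$. This makes $\nu=\sigma=1$ and puts a positive constant in the Poisson equations. The assumptions are preserved, and the norms and the weight $w$ are replaced by equivalent ones. Writing $\rho_\infty=e^{-W}$, we then have
\begin{equation}\label{normal}
\begin{gathered}
Kh=Lh+v\cdot E_h,\qquad L=v\cdot\nabla_x-\nabla W\cdot\nabla_v-\Delta_v+v\cdot\nabla_v,\\
R(g,h)=E_g\cdot(\nabla_v-v)h,\qquad\psi_h=q\,\Gamma*n_h,\qquad q>0.
\end{gathered}
\end{equation}
From now on (A1) and (A2) are in force. The constants hidden in $\lesssim$ and $\simeq$ can be computed from $d$, $\nu$, $\sigma$, $\alpha$, $V$, $\|\rho_\infty\|_{L^\infty(\R^d)}$ and, in Section 5, from $\lambda$ and $C_\lambda$. None is obtained by compactness.

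\subsection{Steady state}

\begin{lemma}\label{lem:steady}
$W$ is smooth, $\phi_\infty\in W^{2,\infty}(\R^d)$, and
\[
|\nabla w|\le cw,\qquad|\nabla^2W|\lesssim w\simeq1+|\nabla W|,\qquad\rho_\infty^{1/2},\ w\rho_\infty^{1/2}\in W^{1,\infty}(\R^d).
\]
\end{lemma}

\begin{proof}
We have $|\nabla w|\le|\nabla^2V|\le cw$. Hence $w\le2w(x)$ within distance $\ell=1/(2c)$ of $x$. Taylor's formula for a step of length $\ell$ in the direction $-\nabla V(x)$ gives
\[
\inf V\le V(x)-\ell|\nabla V(x)|+c\ell^2w(x)\le V(x)+\ell-\tfrac\ell2w(x).
\]
So $w\lesssim1+V-\inf V$, and $w^2e^{-V/2}$ is bounded.

Since $\phi_\infty\ge0$, the density $\rho_\infty$ is bounded as well as integrable. A cutoff near the origin shows that $\Gamma\in W^{1,1}(\R^d)+W^{2,\infty}(\R^d)$, so $\phi_\infty\in W^{1,\infty}(\R^d)$. It follows that $|\nabla\rho_\infty|\lesssim we^{-V}$ is bounded, and the same splitting now gives $\phi_\infty\in W^{2,\infty}(\R^d)$. The remaining bounds follow because $W-V-\phi_\infty$ is constant. Smoothness is interior elliptic regularity.
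\end{proof}

\subsection{Poincar\'e type inequalities}

By cutting off and mollifying, $C_c^\infty=C_c^\infty(\R^{2d})$ is dense in $H^1_v$, $B^1_x$ and $H^1$. It is also dense in $B$. Indeed, $\Lambda$ acts on $x$ only, so for $g\in B$ the functions $e^{-\varepsilon\Lambda}g$ lie in $H^1$ and tend to $g$ in $B$.

\begin{lemma}\label{lem:poinc}\leavevmode
\begin{itemize}
\item[(i)] $\|wg\|\lesssim\|g\|_{B^1_x}$ and $\|vg\|\lesssim\|g\|_{H^1_v}$.
\item[(ii)] $\|g\|_Z\lesssim\|g\|_B$ and $\|w^{-1}g\|_B\lesssim\|g\|_Z$.
\item[(iii)] Under (A3), $\|g-\la g,1\ra\|\lesssim\|\nabla_{x,v}g\|$ for $g\in H^1$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For $g\in C_c^\infty$, an integration by parts gives
\[
\|wg\|^2\lesssim\|g\|^2+\|g\nabla W\|^2=\|g\|^2+\la g\Delta W,g\ra+2\la g\nabla W,\nabla_xg\ra\lesssim\|wg\|\,\|g\|_{B^1_x}.
\]
The second inequality is the same computation with $|v|^2/2$ in place of $W$.

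(ii) We have $\|g\|_{H^1_x}^2=\|g\|^2+\|\nabla_xg-\frac12g\nabla W\|^2$. So (i) gives $\|g\|_{H^1_x}\lesssim\|g\|_{B^1_x}$, and Lemma \ref{lem:steady} gives $\|w^{-1}g\|_{B^1_x}\lesssim\|g\|_{H^1_x}$. Interpolate with $L^2$, and note that $w^{-1}\le1$ does not depend on $v$.

(iii) Since $\rho_\infty\simeq e^{-V}$, the inequality in (A3) holds for $\rho_\infty$ with another constant. Tensorize it with the Gaussian Poincar\'e inequality.
\end{proof}

Let $H^{-1}_v$ be the dual of $H^1_v$ for the pairing $\la\cdot,\cdot\ra$. The adjoint of $\partial_{v_i}$ is $v_i-\partial_{v_i}$, so (i) implies
\begin{equation}\label{dual}
\|vg\|_{H^{-1}_v}+\|\nabla_vg\|_{H^{-1}_v}\lesssim\|g\|.
\end{equation}

\subsection{The Poisson equation}

\begin{lemma}\label{lem:poisson}
For $h\in L^2$ and $s\in[0,1]$,
\[
\|(n_h,j_h)\|_{L^1(\R^d)\cap H^s(\R^d)}+\|E_h\|_{H^{1+s}(\R^d)}\lesssim\|w^{-1}h\|_{H^s_x}.
\]
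Moreover $\psi_h\in H^1$ and $\la h,\psi_h\ra\ge0$.
\end{lemma}

\begin{proof}
Write
\[
(n_h,j_h)=w\rho_\infty^{1/2}\int(1,v)M^{1/2}\,\big(w^{-1}hf_\infty^{1/2}\big)\,dv.
\]
By the Cauchy-Schwarz inequality in $v$, the $H^s(\R^d)$ norm of the integral is $\lesssim\|w^{-1}h\|_{H^s_x}$. The factor $w\rho_\infty^{1/2}$ lies in $W^{1,\infty}(\R^d)$, and in $L^2(\R^d)$ by Lemma \ref{lem:poinc}(i) with $g=1$. This proves the bound on $(n_h,j_h)$. For the field, $|\widehat E_h|=q|\widehat n_h|/|\xi|$. On $\{|\xi|\ge1\}$ we use the $H^s$ bound. On $\{|\xi|\le1\}$ we use that $\widehat n_h$ is bounded and that $|\xi|^{-2}$ is integrable for $d\ge3$.

The splitting of $\Gamma$ gives $\psi_h\in L^2(\R^d)+L^\infty(\R^d)$. As $\rho_\infty$ is bounded and integrable, $\psi_h\in H^1$. Finally $\la h,\psi_h\ra=q\int n_h\,(\Gamma*n_h)\,dx\ge0$, because $\widehat\Gamma\ge0$.
\end{proof}

\section{The linearized Vlasov-Poisson-Fokker-Planck system}

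\subsection{Existence and uniqueness}

We use the following result of Helffer and Nier \cite[Section 5.2]{HN}, stated there after conjugation by $f_\infty^{1/2}$: \emph{if $W$ is smooth, the closure in $L^2$ of the operator $L$ defined on $C_c^\infty$ is maximal accretive.} We denote the closure by $L$ too. The identity $\la Lg,g\ra=\|\nabla_vg\|^2$ extends from $C_c^\infty$ to $D(L)$. The reflection $v\mapsto-v$ turns $L$ into its formal adjoint, so by maximality $C_c^\infty$ is also a core for $L^*$.

\begin{lemma}[Energy inequality]\label{lem:energy}
Let $g_0\in L^2$ and $F\in L^2(0,1;H^{-1}_v)$. The problem $(\partial_t+L)g=F$, $g(0)=g_0$, has exactly one distributional solution in $L^2(0,1;L^2)$. It lies in $C([0,1];L^2)\cap L^2(0,1;H^1_v)$ and satisfies
\begin{equation}\label{identity}
\tfrac{d}{dt}\|g\|^2+2\|\nabla_vg\|^2=2\la F,g\ra.
\end{equation}
For $m\in\{w^{-1},1,w\}$ and $0\le s\le t\le1$,
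\begin{equation}\label{basic}
\|mg(t)\|^2+\int_s^t\|m\nabla_vg\|^2\lesssim\|mg(s)\|^2+\int_s^t\|mF\|^2_{H^{-1}_v}.
\end{equation}
\end{lemma}

\begin{proof}
If $g_0$ and $F$ are test functions, Duhamel's formula gives a classical solution with values in $D(L)$. It satisfies \eqref{identity}, and Gr\"onwall's lemma gives \eqref{basic} for $m=1$. General data follow by density.

For uniqueness, let $g$ be a solution with zero data and put $G(t)=\int_0^tg$. For almost every $t$ we have $\la g,\varphi\ra+\la G,L^*\varphi\ra=0$ for all $\varphi$ in the core $C_c^\infty$. Thus $G\in D(L)$ and $G'+LG=0$, and accretivity gives $G=0$.

For the weights, $m_k=m/(1+m/k)$ is smooth and bounded, with $|\nabla m_k|\le cm_k$. The function $m_kg$ solves the equation with the source $m_kF+(v\cdot\nabla m_k)g$. By \eqref{dual}, its $H^{-1}_v$ norm is $\lesssim\|mF\|_{H^{-1}_v}+\|m_kg\|$. Apply the case $m=1$ and Gr\"onwall's lemma, and let $k\to\infty$.
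\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:lin}(i)}]
Lemmas \ref{lem:steady} and \ref{lem:poisson} give
\begin{equation}\label{pert}
\|w\,v\cdot E_h\|+\|E_h\|\lesssim\|E_h\|_{L^2(\R^d)}\lesssim\|w^{-1}h\|.
\end{equation}
So $K$ is a bounded perturbation of $L$, and $-K$ generates a $C_0$ semigroup. In the rest of this section $h(t)=S(t)h_0$ and $E=E_h$, so that $(\partial_t+L)h=-v\cdot E$. Integrating this equation against $f_\infty dv$ gives $\partial_tn_h+\mathrm{div}_xj_h=0$. As $n_h$ and $j_h$ are continuous in time with values in $L^1(\R^d)$, the mean $\la h,1\ra$ is conserved.
\end{proof}

We record two consequences. First, \eqref{basic}, \eqref{pert} and Gr\"onwall's lemma give, first for $m=w^{-1}$ and then for $m=1$ and $m=w$,
\begin{equation}\label{L2}
\sup_{0\le t\le1}\|mh(t)\|^2+\int_0^1\|m\nabla_vh\|^2\lesssim\|mh_0\|^2.
\end{equation}
Second, the continuity equation says that $\partial_tE=q\,\Pi j_h$, where $\Pi$ is the orthogonal projection of $L^2(\R^d)^d$ onto gradient fields. Hence $\|\partial_tE\|\lesssim\|w^{-1}h\|$ and $\frac{d}{dt}\|E\|_{L^2(\R^d)}^2=2q\la v\cdot E,h\ra$. Together with \eqref{identity} this yields
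\begin{equation}\label{energy}
\mathcal E'=-2\|\nabla_vh\|^2,\qquad\text{where}\quad\mathcal E:=\|h\|^2+q^{-1}\|E\|^2_{L^2(\R^d)}\simeq\|h\|^2.
\end{equation}

\subsection{Hypoelliptic regularity and exponential stability}

From now on $m\in\{1,w^{-1}\}$. Put
\[
u=\nabla_vh,\qquad p=\nabla_xh+E.
\]
By \eqref{pert} and $|\nabla m|\le cm$, we have $\|mh\|_{B^1_x}\simeq\|mh\|+\|mp\|$. The following estimate of the vector \eqref{boost} is the main step of the paper.

\begin{proposition}\label{prop:key}
Let $h_0\in C_c^\infty$. Then $h\in C([0,1];H^1)$, and for $0\le s\le t\le1$
\begin{align}
\|mh(t)\|_{B^1_x}&\lesssim\|mh_0\|_{B^1_x},\label{Hx}\\
\|m\big(u(t)+(t-s)p(t)\big)\|^2&\lesssim\|mu(s)\|^2+\int_0^t\|mu\|^2+t^3\|mh_0\|^2.\label{key}
\end{align}
\end{proposition}

\begin{proof}
\emph{Step 1: $p\in L^\infty(0,1;L^2)$.} This step only justifies the use of Lemma \ref{lem:energy} below. For $|z|\le1$ consider the isometry $U_zg=\rho_\infty^{-1/2}\,(\rho_\infty^{1/2}g)(x+z,v)$ of $L^2$. Conjugation by $\rho_\infty^{1/2}$ changes the term $\nabla W\cdot\nabla_v$ of $L$ into $\nabla W\cdot(\nabla_v-\frac v2)$, and no other coefficient depends on $x$. Therefore
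\[
(\partial_t+L)(U_zh-h)=\big(\nabla W(x+z)-\nabla W(x)\big)\cdot\big(\nabla_v-\tfrac v2\big)U_zh-(U_z-1)(v\cdot E).
\]
Lemma \ref{lem:steady} gives $|\nabla W(x+z)-\nabla W(x)|\lesssim|z|\,w(x+z)$. By \eqref{dual}, \eqref{L2} and Lemma \ref{lem:poisson}, the $H^{-1}_v$ norm of the right side is
\[
\lesssim|z|\big(\|wh\|+\|\rho_\infty^{1/2}E\|_{H^1(\R^d)}\big)\lesssim|z|\,\|wh_0\|.
\]
Hence \eqref{basic} gives $\|U_zh-h\|=O(|z|)$ uniformly on $[0,1]$. This means that $\nabla_xh-\frac12h\nabla W$ is bounded in $L^2$. So are $h\nabla W$ and $E$, and the claim follows.

\emph{Step 2: the equations for $u$ and $p$.} We differentiate $(\partial_t+L)h=-v\cdot E$ in the sense of distributions. Since $E$ is a gradient, $LE=\nabla_x(v\cdot E)$, and we find
\begin{equation}\label{system}
(\partial_t+L)u=-p-u,\qquad(\partial_t+L)p=F:=\nabla^2W\,\nabla_vh+\partial_tE.
\end{equation}
The matrix $m\nabla^2W$ commutes with derivatives in $v$. So \eqref{dual} and Lemma \ref{lem:poinc}(i) give
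\begin{equation}\label{F}
\|mF\|_{H^{-1}_v}\lesssim\|wmh\|+\|w^{-1}h\|\lesssim\|mh\|_{B^1_x}\lesssim\|mp\|+\|mh_0\|.
\end{equation}
By Step 1 and \eqref{L2}, Lemma \ref{lem:energy} applies to both equations in \eqref{system}. In particular $u,p\in C([0,1];L^2)$. Now \eqref{basic} for $p$, \eqref{F} and Gr\"onwall's lemma prove \eqref{Hx}.

\emph{Step 3: the Galilean derivative.} Let $y(r)=u(r)+(r-s)p(r)$. The term $-p$ in \eqref{system} cancels:
\[
(\partial_r+L)y=-u+(r-s)F,\qquad y(s)=u(s).
\]
Since $(r-s)p=y-u$, the bound \eqref{F} shows that for $s\le r\le t$
\[
\|m(-u+(r-s)F)\|_{H^{-1}_v}\lesssim\|my\|+\|mu\|+t\|mh_0\|.
\]
So \eqref{basic} for $y$ and Gr\"onwall's lemma prove \eqref{key}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:lin}(ii) and (iii)}]
For vectors $a$ and $b$,
\[
\int_0^t|a+(t-s)b|^2ds=t|a|^2+t^2a\cdot b+\tfrac13t^3|b|^2\ge\tfrac1{16}\big(t|a|^2+t^3|b|^2\big).
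\]
Integrating \eqref{key} over $s\in(0,t)$ therefore gives
\begin{equation}\label{avg}
t\|mu(t)\|^2+t^3\|mp(t)\|^2\lesssim\int_0^t\|mu\|^2+t^4\|mh_0\|^2,\qquad0<t\le1.
\end{equation}
In view of \eqref{L2},
\begin{equation}\label{smooth}
t^{1/2}\|mh(t)\|_{H^1_v}+t^{3/2}\|mh(t)\|_{B^1_x}\lesssim\|mh_0\|,\qquad0<t\le1.
\end{equation}
Both inequalities extend to $h_0\in L^2$ by density. This proves (ii).

Now assume (A3) and let $h_0\in L^2_0$. The gradient of $h+\psi_h$ is $(p,u)$, and $h$ has mean zero. By Lemmas \ref{lem:poisson} and \ref{lem:poinc}(iii),
\[
\|h\|^2\le\la h,h+\psi_h\ra\lesssim\|h\|\,(\|p\|+\|u\|).
\]
Thus $\mathcal E\lesssim\|p\|^2+\|u\|^2$. We insert this and \eqref{energy} into \eqref{avg} with $m=1$. For a computable $C_*\ge1$ we get
\[
t^3\mathcal E(t)\le C_*\big(\mathcal E(0)-\mathcal E(t)\big)+C_*t^4\mathcal E(0),\qquad0<t\le1.
\]
At $t_*=1/(2C_*)$ this reads
\[
\mathcal E(t_*)\le e^{-2\lambda t_*}\mathcal E(0),\qquad\lambda:=\frac1{2t_*}\log\frac{C_*+t_*^3}{C_*+t_*^3/2}>0.
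\]
Iteration and the monotonicity of $\mathcal E$ give \eqref{decay}.
\end{proof}

\section{The nonlinear Vlasov-Poisson-Fokker-Planck system in dimension three}

Let $d=3$ and $\alpha\in(\frac12,\frac23)$. We work on $[0,\tau)$ and treat two cases together. In the \emph{local case}, $\tau\le1$ and $\lambda=0$, and the constants do not depend on $\tau$. In the \emph{global case}, $\tau=\infty$, the rate $\lambda>0$ satisfies \eqref{decay}, and $S(t)$ is applied to elements of $L^2_0$ only.

\subsection{Semigroup estimates}

\begin{lemma}\label{lem:semi}
Let $m\in\{1,w^{-1}\}$ and $h_0\in L^2$. For $0<t<\tau$,
\[
\|mS(t)h_0\|_B\lesssim(t\wedge1)^{-\theta}e^{-\lambda t}\|mh_0\|,\qquad\|mS(t)h_0\|_B\lesssim e^{-\lambda t}\|mh_0\|_B.
\]
The map $t\mapsto mS(t)h_0\in B$ is continuous for $t>0$, and also at $t=0$ if $mh_0\in B$.
\end{lemma}

\begin{proof}
Let $t\le1$. By \eqref{L2} the operator $T_t=mS(t)m^{-1}$ extends from $C_c^\infty$ to $L^2$, and $T_t(mh_0)=mS(t)h_0$. Interpolation between \eqref{L2}, \eqref{Hx} and \eqref{smooth} gives
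\[
\|T_tg\|_{B^b_x}\lesssim t^{-3(b-a)/2}\|g\|_{B^a_x}\qquad\text{for }(a,b)=(0,\alpha),\ (\alpha,\alpha),\ (\alpha,1).
\]
The first pair and the $H^1_v$ bound in \eqref{smooth} prove the first estimate. For $g\in C_c^\infty$, we use \eqref{key} with $s=0$, then \eqref{L2} and the third pair:
\[
\|T_tg\|_{H^1_v}\lesssim\|g\|_{H^1_v}+t\|T_tg\|_{B^1_x}\lesssim\|g\|_{H^1_v}+t^{(3\alpha-1)/2}\|g\|_{B^\alpha_x}\lesssim\|g\|_B.
\]
With the second pair this gives $\|T_tg\|_B\lesssim\|g\|_B$. Also, $t\mapsto T_tg\in B$ is continuous on $[0,1]$ by Proposition \ref{prop:key}. Both facts extend to $g\in B$ by density.

For $t\ge1$ we use in turn \eqref{smooth}, \eqref{decay}, Lemma \ref{lem:poinc}(i) with $wm\ge1$, and \eqref{smooth} again:
\[
\|mS(t)h_0\|_B\lesssim\|S(t-\tfrac12)h_0\|\lesssim e^{-\lambda t}\|S(\tfrac12)h_0\|\lesssim e^{-\lambda t}\|mS(\tfrac12)h_0\|_{B^1_x}\lesssim e^{-\lambda t}\|mh_0\|.
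\]
Continuity for $t>0$ holds because $S(\varepsilon)$ is bounded from $L^2$ to $H^1$ for each $\varepsilon>0$.
\end{proof}

Set
\[
[h]_{m,\eta}=\sup_{0<t<\tau}(t\wedge1)^\eta e^{\lambda t}\|mh(t)\|_Z,\qquad\|h\|_X=[h]_{w^{-1},0}+[h]_{1,\theta}.
\]
Let $X$ be the Banach space of all $h\in C((0,\tau);Z)$ with $\|h\|_X<\infty$.

\begin{lemma}\label{lem:bil}
Let $g,h\in X$. Then $Q(g,h)\in C([0,\tau);L^2)\cap C((0,\tau);B)$ and $\|Q(g,h)(t)\|\lesssim e^{-\lambda t}\|g\|_X\|h\|_X$. For $m\in\{1,w^{-1}\}$ and $\eta\in\{0,\theta\}$,
\begin{equation}\label{bil}
\|mQ(g,h)(t)\|_B\lesssim(t\wedge1)^{1-\theta-\eta}e^{-\lambda t}\,\|g\|_X\,[h]_{m,\eta}.
\end{equation}
\end{lemma}

\begin{proof}
As $\alpha>\frac12$, we have $H^{1+\alpha}(\R^3)\subset L^\infty(\R^3)$. Lemmas \ref{lem:poinc}(i) and \ref{lem:poisson} give
\[
\|mR(g,h)\|\lesssim\|E_g\|_{L^\infty(\R^3)}\|mh\|_{H^1_v}\lesssim\|w^{-1}g\|_Z\|mh\|_Z.
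\]
An integration by parts in $v$ shows that $R(g,h)\in L^2_0$. In particular, $R(g(s),h(s))$ is continuous in $L^2_0$ for $s>0$, with norm $\lesssim(s\wedge1)^{-\theta}e^{-2\lambda s}\|g\|_X\|h\|_X$. Since $\theta<1$, this proves the assertions in $L^2$.

By the first estimate of Lemma \ref{lem:semi},
\[
\|mQ(g,h)(t)\|_B\lesssim e^{-\lambda t}\|g\|_X[h]_{m,\eta}\int_0^t\big((t-s)\wedge1\big)^{-\theta}(s\wedge1)^{-\eta}e^{-\lambda s}ds.
\]
For $t\le2$ the integral is $\lesssim t^{1-\theta-\eta}$ by scaling. For $t\ge2$ it is at most $2/(1-\theta)+1/\lambda$. This proves \eqref{bil}.

Finally, $S(\varepsilon)Q(g,h)(t-\varepsilon)$ is continuous in $t$ with values in $B$. It differs from $Q(g,h)(t)$ by the integral over $(t-\varepsilon,t)$, which is $O(\varepsilon^{1-\theta})$ in $B$, locally uniformly in $t>0$. Hence $Q(g,h)\in C((0,\tau);B)$.
\end{proof}

\subsection{Local well-posedness}

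Let $h_0\in Z$ and $h_{\rm lin}=S(\cdot)h_0$. By Lemmas \ref{lem:poinc}(ii), \ref{lem:semi} and \ref{lem:bil}, there are computable $C_0$ and $C_1$ such that
\begin{equation}\label{const}
\|h_{\rm lin}\|_X\le C_0\|h_0\|_Z,\qquad[Q(g,h)]_{m,\eta}\le C_1(\tau\wedge1)^{1-\theta}\|g\|_X[h]_{m,\eta}.
\end{equation}
In particular the bilinear map $Q:X\times X\to X$ has norm at most $C_1(\tau\wedge1)^{1-\theta}$. Suppose that
\begin{equation}\label{small}
8C_0C_1(\tau\wedge1)^{1-\theta}\|h_0\|_Z\le1.
\end{equation}
Then $h\mapsto h_{\rm lin}+Q(h,h)$ maps the ball $\|h\|_X\le2C_0\|h_0\|_Z$ into itself with Lipschitz constant at most $\frac12$. Its fixed point is a mild solution on $[0,\tau)$.

\begin{proof}[\textbf{Proof of Theorem \ref{th:loc}}]
In the local case \eqref{small} holds for small $\tau$, which gives existence. Two mild solutions with the same datum satisfy $g-h=Q(g,g-h)+Q(g-h,h)$, so
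\[
\|g-h\|_X\le C_1\tau^{1-\theta}\big(\|g\|_X+\|h\|_X\big)\|g-h\|_X.
\]
They therefore agree on $[0,\tau)$ for small $\tau$. The same argument can be restarted from any later time up to which they agree. By continuity they agree as long as both exist.
\end{proof}

\subsection{Global well-posedness and exponential stability}

\begin{proof}[\textbf{Proof of Theorem \ref{th:main}}]
(i) In the global case put $\delta=1/(8C_0C_1)$. Then \eqref{small} holds, and there is a global mild solution with $\|h\|_X\le2C_0\|h_0\|_Z$. It is unique by Theorem \ref{th:loc}. The bound on $\|h(t)\|$ follows from \eqref{decay} and Lemma \ref{lem:bil}. Since $w^{-1}h_0\in B$, Lemmas \ref{lem:semi} and \ref{lem:bil} with $(m,\eta)=(w^{-1},0)$ show that $w^{-1}h\in C([0,\infty);B)$. The assertions on $E_h$ now follow from Lemma \ref{lem:poisson} and the Sobolev embedding $H^{1+\alpha}(\R^3)\subset\mathscr L^6_\alpha(\R^3)$.

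(ii) and (iii). By \eqref{const}, the linear map $Q(h,\cdot)$ has norm at most $\frac14$, both for $\|\cdot\|_X$ and for $[\,\cdot\,]_{1,0}$. The identities $h_{\rm lin}=h-Q(h,h)$ and $h=\sum_{k\ge0}Q(h,\cdot)^kh_{\rm lin}$ give
\[
\tfrac45[h_{\rm lin}]_{1,0}\le[h]_{1,0}\le\tfrac43[h_{\rm lin}]_{1,0},
\]
where infinite values are allowed. Lemma \ref{lem:semi} and $\|h_0\|\le A(h_0)$ give $[h_{\rm lin}]_{1,0}\simeq A(h_0)$. This proves the two-sided bound in (iii).

These quantities are finite if $h$ or $h_{\rm lin}$ belongs to $C([0,1];Z)$. In that case Lemma \ref{lem:bil} with $(m,\eta)=(1,0)$ shows that
\[
h-h_{\rm lin}\in C([0,\infty);B),\qquad\|h(t)-h_{\rm lin}(t)\|_B\lesssim e^{-\lambda t}A(h_0).
\]
This proves the equivalence in (iii). If $h_0\in B$, Lemma \ref{lem:semi} gives $h_{\rm lin}\in C([0,\infty);B)$ and $\|h_{\rm lin}(t)\|_B\lesssim e^{-\lambda t}\|h_0\|_B$. In particular $A(h_0)\lesssim\|h_0\|_B$, and (ii) follows.
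\end{proof}

\subsection{The initial layer}

This subsection is not needed for the theorems. It shows that the restriction in Remark \ref{rem} is necessary.

\begin{proof}[\textbf{Proof of Proposition \ref{prop:layer}}]
Take $0\le\chi\in C_c^\infty(\R^3)$ with $\int\chi^2dx=1$, and points $x_k$ with $|x_k|\to\infty$. Set
\[
g_k=\rho_\infty^{-1/2}\chi(\cdot-x_k),\qquad h_k=\varepsilon\big(g_k-\la g_k,1\ra\big).
\]
Then $\|g_k\|=1$, the norm $\|g_k\|_Z$ does not depend on $k$, and $g_k\rightharpoonup0$ in $L^2$. Constants belong to $B\subset Z$. So for small $\varepsilon>0$ the $h_k$ lie in the given ball and satisfy $h_k\ge-1$. Moreover $h_k\rightharpoonup0$ and $\|h_k\|\to\varepsilon$.

Since $w\to\infty$ at infinity, Lemma \ref{lem:poinc}(i) and Rellich's theorem show that $H^1$ embeds compactly in $L^2$. By Theorem \ref{th:lin}(ii), $\|S(t)h_k\|\to0$ for each fixed $t\in(0,1]$. The energy identity \eqref{energy} then gives
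\[
\liminf_{k\to\infty}\,2\int_0^t\|\nabla_vS(s)h_k\|^2ds\ge\varepsilon^2.
\]
As $t$ can be arbitrarily small,
\begin{equation}\label{layer}
A(h_k)\ge\sup_{0<s\le1}\|\nabla_vS(s)h_k\|\longrightarrow\infty.
\end{equation}
Each $S(t)$ with $t>0$ is bounded on the Banach space $Z\cap L^2_0$. The uniform boundedness principle thus provides an $h_0$ with $A(h_0)=\infty$, and a small multiple of it lies in the given ball.
\end{proof}

\end{document}
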